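\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Spin}{{\rm Spin}(7)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{A Short Derivation of the Dynamics of Cayley Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Krasnov has introduced a family of first-order actions for a Cayley 4-form and an auxiliary 3-form in eight dimensions. One member of the family identifies the auxiliary field with the intrinsic torsion, another reduces to the Einstein--Hilbert action, and the linearisations account for all diffeomorphism-invariant quadratic Lagrangians. We give a short proof of these results, and of the field equations, that can be checked by hand. It uses a single contraction identity for the Cayley form. The field equations of the whole family are obtained at once, by using ${\rm GL}(8,\R)$ covariance to transfer the variation from the Cayley form to the auxiliary field. The quadratic Lagrangians are counted at one fixed momentum, where the symmetry is $G_2$. Spinors, the decomposition of the Riemann tensor and computer algebra are not needed.
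\end{abstract}

\section{Introduction}

A Cayley form $\Phi$ on an 8-manifold $M$ is a 4-form modelled at each point on the standard $\Spin$-invariant 4-form of $\R^8$. It determines a metric $g$ and a volume form $v=\frac1{14}\Phi\wedge\Phi$. The first-order equation $d\Phi=0$ forces $\Phi$ to be parallel \cite{Fernandez}. Looking for second-order equations analogous to those of Plebanski \cite{Plebanski}, Krasnov \cite{Krasnov} introduced the action
\begin{equation}\label{action}
S_\kappa[\Phi,C]=\int_M \Phi\wedge(dC-6\,C\wedge_\Phi C)+\frac{\kappa}{6}|C|^2v+\frac{\lambda}{6}v .
\end{equation}
Here $C$ is an auxiliary 3-form, $\kappa$ and $\lambda$ are real constants, and $(C\wedge_\Phi C)_{abcd}=C_{[ab|p|}C_{cd]p}$. The field $\Phi$ is varied among Cayley forms, a restriction that \cite{Krasnov} imposes with Lagrange multipliers. Our purpose is to give a short and self-contained proof of the results obtained there.

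We write components in an oriented orthonormal frame and sum over repeated indices. The symbols $\la\cdot,\cdot\ra$ and $|\cdot|^2$ denote complete contractions, without factorials. Variations have compact support, and actions are compared up to boundary terms. Two operators built from $\Phi$ enter the statements. They act on 3-forms and on 2-tensors respectively:
\begin{align}
(J_3\gamma)_{ijk}&=\tfrac12\left(\Phi_{ijpq}\gamma_{kpq}+\Phi_{jkpq}\gamma_{ipq}+\Phi_{kipq}\gamma_{jpq}\right),\label{J3}\\
K(A)_{ijkl}&=A_{ip}\Phi_{pjkl}+A_{jp}\Phi_{ipkl}+A_{kp}\Phi_{ijpl}+A_{lp}\Phi_{ijkp}.\label{K}
\end{align}
As usual, $\Lambda^k_n$ is the $n$-dimensional irreducible summand of $\Lambda^k$. For a 3-form $T$ we write $T_8,T_{48}$ for its irreducible parts and $T_a$ for the 2-form $T_{aij}$. The Levi-Civita connection of $g$ is $\nabla$, and its scalar curvature is $R$.

We state the results as six propositions. The first describes the intrinsic torsion.

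\begin{proposition}\label{p-torsion}
The tensor $\nabla\Phi$ takes values in $\Lambda^1\otimes\Lambda^4_7$, and there is exactly one 3-form $T$ with $\nabla_a\Phi=K(T_a)$. It satisfies
\begin{equation}\label{dPhi}
\star d\Phi=2J_3T .
\end{equation}
The operator $J_3$ equals $-6$ on $\Lambda^3_8$ and $1$ on $\Lambda^3_{48}$, so $d\Phi$ determines $T$.
\end{proposition}

The second eliminates the auxiliary field. We put $N_\kappa=6-(5+\kappa)\kappa=(1-\kappa)(6+\kappa)$.

\begin{proposition}\label{p-C}
The Euler--Lagrange equation for $C$ is $(J_3-\kappa)C=J_3T$. For $\kappa=0$ it says that $C=T$. For any $\kappa\neq1,-6$ its solution is $C=(6T+\kappa J_3T)/N_\kappa$, and substituting this into \eqref{action} gives
\begin{equation}\label{reduced}
S_\kappa[\Phi]=\frac16\int_M\left(\frac{(6+\kappa)|T_{48}|^2+36(\kappa-1)|T_8|^2}{N_\kappa}+\lambda\right)v .
\end{equation}
\end{proposition}

The equation for $\Phi$ has the same form throughout the family. Let $\frac16\ell\,v$ be the integrand of \eqref{action}.

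\begin{proposition}\label{p-Phi}
For all $\kappa$ and $\lambda$, the Euler--Lagrange equation for $\Phi$ is
\begin{equation}\label{E}
E_{ab}:=(dC)_{apqr}\Phi_{bpqr}-6\,C_{apq}\big((J_3-\kappa)C\big)_{bpq}-\ell\,g_{ab}=0 .
\end{equation}
The antisymmetric part of $E$ lies in $\Lambda^2_7$, so $E$ has $36+7=43$ components.
\end{proposition}

By \eqref{dPhi} and \eqref{E}, the exterior derivative is the only derivative in the field equations. For $\kappa=0$ they can be written out as follows.

\begin{proposition}\label{p-zero}
Let $\kappa=0$, and put $W_{ab}=\Phi_{pqrs}T_{pqa}T_{rsb}$, $w=\tr W$ and $H=W-\frac17wg$. Then $\Phi$ is a critical point of $S_0[\Phi]$ if and only if
\begin{equation}\label{zero-form}
dT-6\,T\wedge_\Phi T-\frac18K(H)+\frac{\lambda}{42}\Phi=\Psi\Phi
\end{equation}
for some $\Psi\in\Sym^2_0(\Lambda^2_7)$. Here $(\Psi\Phi)_{abcd}=\Psi_{[ab|pq|}\Phi_{cd]pq}$, and these 4-forms fill $\Lambda^4_{27}$. An equivalent system is
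\begin{equation}\label{zero-index}
\frac14\Phi_{bpqr}\nabla_aT_{pqr}-\frac34\Phi_{bpqr}\nabla_rT_{apq}-\frac32\Phi_{bpqr}T_{aps}T_{qrs}-\frac34W_{ab}+\frac14\Big(\lambda+\frac34w\Big)g_{ab}=0 ,
\end{equation}
in which $\nabla$ may be replaced by coordinate derivatives. These are $43$ algebraically independent second-order equations, of which the seven antisymmetric ones are $\nabla_a(\pi_7T_a)=0$.
\end{proposition}

The other distinguished value is $\kappa=-2$.

\begin{proposition}\label{p-EH}
We have
\[
S_{-2}[\Phi]=\frac16\int_M\Big(\frac43\la T,J_3T\ra-|T|^2+\lambda\Big)v=-\frac16\int_M(R-\lambda)\,v .
\]
The critical points are exactly the Cayley forms whose metric satisfies ${\rm Ric}=\frac\lambda6g$.
\end{proposition}

Finally, the torsion-squared functionals exhaust the possibilities at the linearised level.

\begin{proposition}\label{p-lin}
Consider the $\Spin$-invariant Lagrangians that are quadratic in a perturbation of a constant Cayley form, contain two derivatives, and give a diffeomorphism-invariant action. Modulo divergences they form a two-dimensional space. The quadratic parts of $|T_8|^2$ and $|T_{48}|^2$ are a basis.
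\end{proposition}

These statements are due to Krasnov. They contain Propositions 1.1--1.6 of \cite{Krasnov} and the classification of linearised Lagrangians given there, while \eqref{E} is a compact form of his equation for general $\kappa$. A few misprints have been corrected. In the introduction of \cite{Krasnov}, the index versions of \eqref{zero-form} and \eqref{zero-index} have $\lambda/84$ and $\lambda/2$ in place of $\lambda/168$ and $\lambda/4$. The form version has $d\Phi$ and $1/16$ in place of $dT$ and $1/8$. Our constants agree with the general-$\kappa$ equations in Section 6 of that paper.

The proof in \cite{Krasnov} uses a fifteen-term formula for $\Phi_{ijkp}\Phi_{abcp}$, a further quadratic identity for $\Phi$, and a projector on $\Lambda^4_{27}$ obtained from a quartic operator equation. It also uses a formula for $\delta g$ in terms of $\delta\Phi$, and tables of tensor products, and much of it is done by computer. We replace all this by three observations.
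\begin{enumerate}
\item The operator $J_3$ has trace zero, so its eigenvalue on $\Lambda^3_8$ fixes its eigenvalue on $\Lambda^3_{48}$. Existence and uniqueness of $T$ then follow from the positivity of $3-J_3$.
\item The function $\ell$ is unchanged when one linear map acts on $\Phi$, $C$ and $dC$. We can therefore vary $C$ and $dC$ in place of $\Phi$, and never differentiate the metric or $J_3$.
\item A linearised Lagrangian is determined by its symbol at one momentum. At that momentum only three quadratic forms are allowed by symmetry, and one of them is non-local.
\end{enumerate}

Several ingredients have a history. The existence of $T$, formula \eqref{dPhi} and the expression for $R$ in terms of $T$ go back to Ivanov \cite{Ivanov}, who solved $56$ linear equations and applied the Schr\"odinger--Lichnerowicz formula. We take from Friedrich \cite{Friedrich} the idea of comparing $\Lambda^3$ with $\Lambda^1\otimes\Lambda^2_7$; a spinorial treatment is in \cite{Merchan}. The work closest to our Section \ref{s-curv} is that of Ivanov and Petkov \cite{IP}, from whom we take the idea of using that the curvature of the torsion connection is $\mathfrak{spin}(7)$-valued. They pass through the Ricci tensor, the Bianchi identities with torsion and the fifteen-term formula, whereas we need only one scalar contraction. Another route to $R$ through the Ricci tensor is in \cite{Karigiannis,Dwivedi}. The second observation above adapts the standard derivation of the canonical energy-momentum current in coframe gravity \cite{Hehl,Itin}. The third adapts the spin-projector method for linearised gravity \cite{vN}, with $G_2$ as the little group.

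\section{Algebra of the spaces of forms}

\subsection{Conventions and standard facts}

Square brackets denote antisymmetrisation of weight one, so that $(dC)_{abcd}=4\nabla_{[a}C_{bcd]}$. As in \cite{Krasnov}, the Hodge star of a $k$-form is $(\star\alpha)_{i\ldots}=\frac1{k!}\epsilon_{i\ldots j_1\ldots j_k}\alpha_{j_1\ldots j_k}$. For a covector $p$ and a 4-form $\sigma$ this gives
\begin{equation}\label{star}
\star(p\wedge\sigma)=-\iota_p{\star\sigma},\qquad (\star d\sigma)_{bcd}=-\nabla_a(\star\sigma)_{abcd}.
\end{equation}

We use the following classical linear algebra \cite{Bryant,Salamon}, with the signs of \cite{Karigiannis}.
\begin{itemize}
\item[(a)] There are orthogonal decompositions into irreducible $\Spin$-modules
\[
\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21},\qquad \Lambda^3=\Lambda^3_8\oplus\Lambda^3_{48},\qquad \Lambda^4=\R\Phi\oplus\Lambda^4_7\oplus\Lambda^4_{27}\oplus\Lambda^4_{35}.
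\]
Here $\Lambda^2_{21}=\mathfrak{spin}(7)$ and $\Lambda^3_8=\{\iota_X\Phi\}$. The summand $\Lambda^4_{35}$ is anti-self-dual, and the other three summands of $\Lambda^4$ are self-dual. The group acts on $\Lambda^2_7$ as ${\rm SO}(7)$, so $\Sym^2_0(\Lambda^2_7)$ is irreducible.
\item[(b)] The operator $(J_2A)_{ij}=\frac12\Phi_{ijpq}A_{pq}$ equals $-3$ on $\Lambda^2_7$ and $1$ on $\Lambda^2_{21}$.
\item[(c)] The group $\Spin$ is transitive on the unit sphere, with isotropy group $G_2$. The $G_2$ decompositions into irreducibles are $\R^8={\bf1}+{\bf7}$, $\Lambda^2_7={\bf7}$ and $\Sym^2\R^8={\bf1}+{\bf1}+{\bf7}+{\bf27}$.
\end{itemize}
By (b), the projector on $\Lambda^2_7$ is $\pi_7=\frac14(1-J_2)$, and $J_2^2=3-2J_2$ on $\Lambda^2$. In components the last relation reads
\begin{equation}\label{contr}
\Phi_{ijpq}\Phi_{abpq}=6(g_{ia}g_{jb}-g_{ib}g_{ja})-4\Phi_{ijab},\qquad\text{whence}\qquad \Phi_{ipqr}\Phi_{apqr}=42g_{ia}.
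\end{equation}
We use no other contraction identity.

\subsection{The operator on $\Lambda^3$}

\begin{lemma}\label{l-J}
The operator $J_3$ is symmetric, and it equals $-6$ on $\Lambda^3_8$ and $1$ on $\Lambda^3_{48}$.
\end{lemma}
\begin{proof}
Symmetry is visible in
\begin{equation}\label{Jform}
\la\gamma',J_3\gamma\ra=\tfrac32\Phi_{ijpq}\gamma'_{ijk}\gamma_{pqk}.
\end{equation}
For $\gamma=\iota_X\Phi$, identity \eqref{contr} gives $\Phi_{ijpq}\gamma_{kpq}=6(X_ig_{jk}-X_jg_{ik})-4\gamma_{ijk}$. The bracket drops out of the cyclic sum \eqref{J3}, and so $J_3\gamma=-6\gamma$. Being symmetric and equivariant, $J_3$ acts on the irreducible module $\Lambda^3_{48}$ as a scalar $x$.

Now \eqref{Jform} vanishes when $\gamma=\gamma'$ is a basis monomial, because a monomial involves three indices and $\Phi$ needs four distinct ones. Hence $0=\tr J_3=-6\cdot8+48x$, and $x=1$.
\end{proof}

\subsection{The tangent space to the orbit}

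A matrix $A$ acts on covectors by $(A\diamond\alpha)_i=A_{ip}\alpha_p$, and on all tensors by the Leibniz rule. Thus $K(A)=A\diamond\Phi$. The image $U$ of $K$ is the tangent space to the orbit of Cayley forms, and the kernel of $K$ is $\mathfrak{spin}(7)$. The metric and the volume form depend equivariantly on $\Phi$, so
\begin{equation}\label{var}
\delta\Phi=K(A)\qquad\Longrightarrow\qquad \delta g=A+A^{\sf T},\quad \delta v=(\tr A)\,v .
\end{equation}
Since $U\cong\Sym^2\R^8\oplus\Lambda^2_7$ has dimension $43$, fact (a) gives $U^\perp=\Lambda^4_{27}$. It also gives $K(\Lambda^2_7)=\Lambda^4_7$ and $K(\Sym^2_0\R^8)=\Lambda^4_{35}$.

For a 4-form $\sigma$ put $K'(\sigma)_{ab}=\sigma_{apqr}\Phi_{bpqr}$. Then $\la K(A),\sigma\ra=4\la A,K'(\sigma)\ra$, and therefore
\begin{equation}\label{ker}
\ker K'=\Lambda^4_{27}.
\end{equation}
Moreover $K'K(A)_{ab}=42A_{ab}+3A_{pe}\Phi_{aeqr}\Phi_{bpqr}$, which by \eqref{contr} is
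\begin{equation}\label{KK}
K'K(A)=24(A-J_2A)+18(\tr A)\,g .
\end{equation}

\subsection{Parametrisation of $\Lambda^4_{27}$}

\begin{lemma}\label{l-27}
The map $\Psi\mapsto\Psi\Phi$ is an isomorphism from $\Sym^2_0(\Lambda^2_7)$ onto $\Lambda^4_{27}$.
\end{lemma}
\begin{proof}
By (b) we have $(\Psi\Phi)_{abcd}=-6\Psi_{[abcd]}$. The map is equivariant and its domain is irreducible of dimension $27$, so by (a) it suffices to show that it is not zero. If it were zero, then $\beta\wedge\beta$ would be the same invariant form $c\,\Phi$ for every unit $\beta\in\Lambda^2_7$. Here $c\ne0$, since $\Phi_{abcd}\beta_{ab}\beta_{cd}=-6$. But $\beta\diamond\beta=0$, so $cK(\beta)=\beta\diamond(\beta\wedge\beta)=0$. This contradicts $\ker K=\Lambda^2_{21}$.
\end{proof}

\section{The linear theory}\label{s-lin}

In this section $\Phi$ is constant on $\R^8$. A perturbation is a function $\phi$ with values in $U$, which we write as $\phi=K(h+\frac14\xi)$ with $h$ symmetric and $\xi\in\Lambda^2_7$. A vector field $X$ changes $\phi$ by $d\iota_X\Phi=K(\partial X)$.

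After integration by parts, a quadratic Lagrangian with two derivatives is a constant quadratic form $B$ in $\partial\phi$. Its symbol $q_p(\phi)=B(p\otimes\phi)$ is a homogeneous quadratic polynomial in the momentum $p$. By Plancherel's formula, two Lagrangians give the same action exactly when they have the same symbol. Likewise, the action is diffeomorphism-invariant exactly when $q_p$ is unchanged by adding any $K(p\otimes X)$ to $\phi$.

\subsection{There are at most two invariant Lagrangians}

Fix a unit vector $p$. By (c) and homogeneity, a $\Spin$-invariant symbol is determined by the single $G_2$-invariant quadratic form $q_p$ on
\[
U={\bf1}+{\bf1}+{\bf7}+{\bf7}+{\bf27}.
\]
The map $X\mapsto K(p\otimes X)$ is injective, because $p\otimes X$ is skew only for $X=0$. The gauge directions thus form a copy of ${\bf1}+{\bf7}$, and $q_p$ descends to the quotient ${\bf1}+{\bf7}+{\bf27}$. The invariant quadratic forms on this quotient make up a three-dimensional space.

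One element of this space is $(\tr h-h(p,p))^2$, since a gauge transformation shifts both $\tr h$ and $h(p,p)$ by $\la p,X\ra$. A symbol taking this value at our unit vector would have to equal
\[
\frac{\big(|p|^2\tr h-h(p,p)\big)^2}{|p|^2}
\]
at every $p\neq0$. This is not a polynomial in $p$, as one sees by taking $h=e_1\otimes e_1$. So the space of invariant Lagrangians has dimension at most two.

\subsection{Two invariant Lagrangians}

Put $t=\frac12J_3^{-1}{\star d\phi}$. This 3-form is gauge-invariant because $d^2=0$, so $|t_8|^2$ and $|t_{48}|^2$ are invariant Lagrangians. By \eqref{star}, $\star(p\wedge\Phi)$ is a non-zero element of $\Lambda^3_8$. Hence at $\phi=\Phi$ the symbol of $|t_8|^2$ is non-zero, while that of $|t_{48}|^2$ vanishes.

It remains to see that the second symbol is not identically zero. If $\phi$ is anti-self-dual and $p\wedge\phi=0$, then $\iota_p\phi=0$ by \eqref{star}, and so $\phi=0$. The forms $\star(p\wedge\phi)$ with $\phi\in\Lambda^4_{35}$ therefore span $35$ dimensions, and cannot all lie in $\Lambda^3_8$. We conclude that $|t_8|^2$ and $|t_{48}|^2$ are a basis of the space of invariant Lagrangians.

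\section{The torsion 3-form}

We now prove Proposition \ref{p-torsion}. The spectrum of $J_3$ was found in Lemma \ref{l-J}.

\subsection{Existence and uniqueness}

Choose a local orthonormal frame in which $\Phi$ has constant components. In it $\nabla_a\Phi=K(\omega_a)$, where $\omega_a$ is the skew connection matrix. Hence $\nabla_a\Phi=K(\tau_a)\in\Lambda^4_7$ for a unique tensor $\tau\in\Lambda^1\otimes\Lambda^2_7$. The equation $\nabla_a\Phi=K(T_a)$ is equivalent to $\pi_7T_a=\tau_a$.

For any 3-form $T$, formula \eqref{Jform} and Lemma \ref{l-J} give
\begin{equation}\label{norm}
\sum_a|\pi_7T_a|^2=\frac14\Big(|T|^2-\frac12\Phi_{ijpq}T_{aij}T_{apq}\Big)=\frac1{12}\la T,(3-J_3)T\ra=\frac{9|T_8|^2+2|T_{48}|^2}{12}.
\end{equation}
So the map $T\mapsto(\pi_7T_a)$ from $\Lambda^3$ to $\Lambda^1\otimes\Lambda^2_7$ is injective. Both spaces have dimension $56$, so it is bijective. This proves that $T$ exists and is unique, and that \eqref{norm} equals $|\tau|^2$.

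\subsection{Relation to the exterior derivative}

Since $T_{aap}=0$, contracting $\nabla_a\Phi=K(T_a)$ gives
\[
\nabla_a\Phi_{abcd}=T_{abp}\Phi_{apcd}+T_{acp}\Phi_{abpd}+T_{adp}\Phi_{abcp}=-2(J_3T)_{bcd}.
\]
As $\Phi$ is self-dual, \eqref{star} turns this into \eqref{dPhi}, and Proposition \ref{p-torsion} is proved. It also follows that every 3-form $C$ satisfies
\begin{equation}\label{parts}
\Phi_{abcd}\nabla_aC_{bcd}=2\la J_3T,C\ra+\nabla_a(\Phi_{abcd}C_{bcd}).
\end{equation}

\section{The scalar curvature}\label{s-curv}

Our conventions are $[\nabla_a,\nabla_b]X_i=R_{abip}X_p$ and $R=R_{abab}$. The connection $\nabla_a-T_a\diamond$ preserves $g$ and $\Phi$. Its curvature
\[
F_{abij}=R_{abij}-\nabla_aT_{bij}+\nabla_bT_{aij}+T_{aip}T_{bpj}-T_{bip}T_{apj}
\]
therefore lies in $\mathfrak{spin}(7)$ in the pair $ij$. By (b), this implies $F_{abab}=\frac12\Phi_{abij}F_{abij}$. Using only the antisymmetry of $T$ and $R_{[abij]}=0$, the two sides are
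\[
F_{abab}=R-|T|^2,\qquad \tfrac12\Phi_{abij}F_{abij}=-\Phi_{abij}\nabla_aT_{bij}+\Phi_{abij}T_{abp}T_{ijp}.
\]
The last term is $\frac23\la T,J_3T\ra$ by \eqref{Jform}. Applying \eqref{parts} with $C=T$, and writing $\theta_a=\Phi_{abcd}T_{bcd}$, we obtain
\begin{equation}\label{R}
R+\nabla_a\theta_a=|T|^2-\tfrac43\la T,J_3T\ra=9|T_8|^2-\tfrac13|T_{48}|^2 .
\end{equation}

\section{The action and its field equations}

Self-duality gives $\Phi\wedge\sigma=\frac1{24}\la\Phi,\sigma\ra v$ for every 4-form $\sigma$. Together with \eqref{Jform}, this shows that the integrand of \eqref{action} is $\frac16\ell\,v$ with
\begin{equation}\label{ell}
\ell=\tfrac14\la\Phi,dC\ra-\la C,(J_3-\kappa)C\ra+\lambda .
\end{equation}

\subsection{Varying the 3-form}

By \eqref{parts}, up to a divergence
\[
\ell=2\la J_3T,C\ra-\la C,(J_3-\kappa)C\ra+\lambda .
\]
This is stationary in $C$ exactly when $(J_3-\kappa)C=J_3T$. For $\kappa\neq1,-6$, Lemma \ref{l-J} gives the solution and the stationary value:
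\[
C=\frac{T_{48}}{1-\kappa}+\frac{6\,T_8}{6+\kappa},\qquad \la J_3T,C\ra+\lambda=\frac{|T_{48}|^2}{1-\kappa}-\frac{36|T_8|^2}{6+\kappa}+\lambda .
\]
This is Proposition \ref{p-C}. Because the action is stationary in $C$ at this solution, the first variation of $S_\kappa[\Phi]$ is the variation of $S_\kappa[\Phi,C]$ at fixed $C$.

The same computation shows that the requirement $C=T$ singles out the $\kappa=0$ action. Replacing $J_3-\kappa$ by any symmetric operator $P$ built algebraically from $\Phi$ leads to $PC=J_3T$. The torsion can take any value at a point, as the forms $\exp(x^a\tau_a)\cdot\Phi$ on flat space show. So $C=T$ forces $P=J_3$.

\subsection{Varying the 4-form}

The variations of $\Phi$ among Cayley forms are $\delta\Phi=A\diamond\Phi$, with $A$ an arbitrary matrix field. At each point, \eqref{ell} is an algebraic function of the three tensors $\Phi$, $C$ and $dC$. It is unchanged when the same linear map acts on all three. Its variation under $\delta\Phi=A\diamond\Phi$ is therefore minus its variation when $C$ and $dC$ change by $A\diamond C$ and $A\diamond dC$ with $\Phi$ held fixed. In the latter variation $g$ and $J_3$ do not move, so
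\begin{align*}
\delta\ell&=-\tfrac14\la\Phi,A\diamond dC\ra+2\la(J_3-\kappa)C,A\diamond C\ra\\
&=-A_{ba}\Big((dC)_{apqr}\Phi_{bpqr}-6\,C_{apq}\big((J_3-\kappa)C\big)_{bpq}\Big).
\end{align*}
Adding the variation \eqref{var} of the volume form, we get
\begin{equation}\label{master}
\delta(\ell\,v)=-A_{ba}E_{ab}\,v .
\end{equation}
Since $A$ is arbitrary, the field equation is $E=0$. A matrix $A\in\Lambda^2_{21}$ does not change $\Phi$, so $E$ is identically orthogonal to $\Lambda^2_{21}$. This proves Proposition \ref{p-Phi}.

\subsection{The case $\kappa=-2$}

Combining \eqref{reduced} with \eqref{norm} and \eqref{R}, we find that for all $\kappa\ne1,-6$
\begin{equation}\label{mix}
S_\kappa[\Phi]=\frac16\int_M\left(\frac{3(\kappa-2)R+12(\kappa+2)|\tau|^2}{N_\kappa}+\lambda\right)v .
\end{equation}
Indeed, the coefficient of $|T_{48}|^2$ in the numerator is $-(\kappa-2)+2(\kappa+2)=\kappa+6$. That of $|T_8|^2$ is $27(\kappa-2)+9(\kappa+2)=36(\kappa-1)$.

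As $N_{-2}=12$, the integrand at $\kappa=-2$ is $\lambda-R$. With \eqref{R}, this gives both formulas of Proposition \ref{p-EH}. By \eqref{var}, every variation of the metric is induced by a variation of $\Phi$. Hilbert's formula \cite[Chapter 4]{Besse},
\[
\delta\int_M(R-\lambda)v=-\int_M\big\la{\rm Ric}-\tfrac12(R-\lambda)g,\delta g\big\ra v,
\]
then shows that the critical points are the solutions of ${\rm Ric}=\frac12(R-\lambda)g$. Taking the trace gives $R=\frac43\lambda$, so this equation is equivalent to ${\rm Ric}=\frac\lambda6g$. Proposition \ref{p-EH} is proved.

We remark that at $\kappa=2$ and $\lambda=0$, the functional \eqref{mix} is a multiple of the energy $\int|\tau|^2v$ studied in \cite{Dwivedi}. Combinations of such an energy with the total scalar curvature appear, in spinorial form, in \cite{AWW}.

\subsection{The case $\kappa=0$}

Here $C=T$. Contracting the definition \eqref{J3} with $T_{apq}$ gives
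\[
T_{apq}(J_3T)_{bpq}=\Phi_{bpqr}T_{aps}T_{qrs}+\tfrac12W_{ab}=K'(T\wedge_\Phi T)_{ab}+\tfrac12W_{ab},
\]
with trace $\la T,J_3T\ra=\frac32w$. By \eqref{ell} we have $\la\Phi,dT\ra=4\ell+6w-4\lambda$, and hence $\tr E=-4\ell-3w-4\lambda$. We can thus remove $\ell$ by passing to
\begin{equation}\label{Eprime}
E'=E-\tfrac14(\tr E)\,g=K'(dT-6\,T\wedge_\Phi T)-3W+\big(\lambda+\tfrac34w\big)g .
\end{equation}
Since $\tr E'=-\tr E$, the equations $E=0$ and $E'=0$ are equivalent. Also
\[
K'(dT)_{ab}=\Phi_{bpqr}(\nabla_aT_{pqr}-3\nabla_rT_{apq}),
\]
so $\frac14E'$ is the left-hand side of \eqref{zero-index}. Derivatives enter it only through $dT$, so no connection is needed.

Next, $H$ is symmetric with trace $-\frac17w$, so \eqref{KK} gives $K'K(H)=24W-6wg$. As $K'(\Phi)=42g$, we obtain
\[
E'=K'\Big(dT-6\,T\wedge_\Phi T-\frac18K(H)+\frac\lambda{42}\Phi\Big).
\]
By \eqref{ker} and Lemma \ref{l-27}, this vanishes exactly when \eqref{zero-form} holds.

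\subsection{The antisymmetric part and the number of equations}

Take $A=\beta$ skew, so that the metric is fixed and only $|\tau|^2$ varies in \eqref{mix}. Its variation is known from the theory of harmonic structures \cite{DLS}, and is quickly recomputed. By \eqref{KK}, $\la K(A),K(\tau_c)\ra=384\la A,\tau_c\ra$ for every $A$, and in particular $|\nabla\Phi|^2=384|\tau|^2$. Now
\[
\delta\nabla_c\Phi=K(\nabla_c\beta)+\beta\diamond\nabla_c\Phi,
\]
and the last term is orthogonal to $\nabla_c\Phi$ because $\beta$ is skew. Thus $\delta|\tau|^2=2\la\tau_c,\nabla_c\beta\ra$. Integrating by parts and comparing with \eqref{master}, we find that once $C$ is eliminated
\begin{equation}\label{skew}
E_{[ab]}=-\frac{24(\kappa+2)}{N_\kappa}\,(\nabla_c\tau_c)_{ab}.
\end{equation}
For $\kappa=0$ this is the asserted equation $\nabla_c(\pi_7T_c)=0$.

To see that the $43$ equations for $\kappa=0$ are algebraically independent, consider Cayley forms on $\R^8$ that agree with a constant one, $\Phi_0$, to first order at the origin. There $E'-\lambda g=K'(dT)$ depends linearly on the second derivatives of $\Phi$. We show that it takes every value in $\Sym^2\R^8\oplus\Lambda^2_7$. Let $f$ be a quadratic form.
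\begin{itemize}
\item For $\Phi=e^{4f}\Phi_0$, equations \eqref{dPhi} and \eqref{star} give $T=\frac13\iota_{\nabla f}\Phi$. At the origin $dT=\frac13K(\partial\partial f)$, so $K'(dT)=8\,\partial\partial f+6(\Delta f)g$. This is an arbitrary symmetric tensor.
\item For $\Phi=\exp(f\beta)\cdot\Phi_0$ with $\beta\in\Lambda^2_7$ constant, the metric is flat and $\tau_c=(\partial_cf)\beta$. By \eqref{skew} the antisymmetric part is $-8(\Delta f)\beta$, an arbitrary element of $\Lambda^2_7$.
\end{itemize}
This completes the proof of Proposition \ref{p-zero}.

\subsection{A critical point that is not Einstein}

It is pointed out in \cite{Krasnov} that the $\kappa=0$ equations differ from Einstein's. An explicit example is easy to give. Take ${\rm SU}(2)\times{\rm U}(1)^5$ with a bi-invariant metric, and any left-invariant Cayley form inducing this metric. Left-invariant tensors are parallel for the connection $\nabla_XY-\frac12[X,Y]$, where the bracket is that of the Lie algebra. By uniqueness, $T$ is a constant multiple of the volume form of ${\rm SU}(2)$.

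Then $dT=0$ and $T_a\wedge T_b=0$, so $T\wedge_\Phi T=0$ and $W=0$. By \eqref{Eprime}, $\Phi$ is a critical point of $S_0$ with $\lambda=0$. Its Ricci tensor is positive along ${\rm SU}(2)$ and zero along the torus.

\section{Linearising the action}

Around a constant Cayley form, \eqref{dPhi} shows that the linearisation of $T$ is the 3-form $t$ of Section \ref{s-lin}. The quadratic parts of $|T_8|^2$ and $|T_{48}|^2$ are therefore the basis found there, which proves Proposition \ref{p-lin}. For $\lambda=0$, the quadratic part of \eqref{reduced} is
\[
{\mathcal L}^{(2)}=\frac{(6+\kappa)|t_{48}|^2+36(\kappa-1)|t_8|^2}{6N_\kappa}.
\]
Up to scale this gives every invariant Lagrangian, three of them as the limits $\kappa\to1,-6,\infty$.

Finally, we recover the explicit coefficients of \cite{Krasnov}. Let $\theta_a=\Phi_{abcd}t_{bcd}$, so that $|t_8|^2=|\theta|^2/42$. The duality properties in (a) give $\star\phi=K\big(\frac14(\tr h)g-h+\frac14\xi\big)$. Contracting $2J_3t=\star d\phi$ with $\Phi$, and using \eqref{star} and \eqref{KK}, we find
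\[
\theta_a=\tfrac1{12}\,\partial_bK'(\star\phi)_{ba}=2\,(\partial_a\tr h-\partial_bh_{ba}+\partial_b\xi_{ba}).
\]
Put ${\mathcal L}'=\frac18|\theta|^2$. Let ${\mathcal L}_{GR}$ be the Fierz--Pauli Lagrangian, that is, the quadratic part of $-\frac12Rv$ for $\delta g=2h$. By \eqref{R}, $2{\mathcal L}_{GR}=\frac13|t_{48}|^2-9|t_8|^2$ modulo divergences, and so
\[
\frac{N_\kappa}{6}\,{\mathcal L}^{(2)}=\Big(1+\frac\kappa6\Big){\mathcal L}_{GR}+\frac23\Big(1+\frac\kappa2\Big){\mathcal L}' .
\]
By (c), the form $|\iota_p\xi|^2$ is a multiple of $|p|^2|\xi|^2$, and summing over a basis of $p$'s shows that the multiple is $\frac18$. Hence $(\partial_b\xi_{ba})^2=\frac18|\partial\xi|^2$ modulo divergences. With this substitution our ${\mathcal L}'$ expands, modulo divergences, to the Lagrangian of the same name in \cite{Krasnov}, and the two coefficients above are the parameters $\rho$ and $\mu$ found there.

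\end{document}
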